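\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cyc}{\mathbf{c}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Reserve Systems with Match-Specific Beneficiaries:\\
The Frontier from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Jin and Khanna show that minimal cycles trace the frontier between total matches and beneficiary matches, that this frontier has no gaps, and that it is concave. We derive all three statements from one inequality: if each match earns a subsidy no larger than the loss of a minimal cycle, then an undominated matching scores at least as well as every larger matching. The inequality follows by induction from a single chain of displacements, which may start at any newly matched parent. The proof is self-contained. It uses neither the original disjoint-cycle lemma nor the augmenting-path theorem behind the textbook approach to weighted matching. The one-half bound and the correctness of the Repeated Hungarian Algorithm follow in a few more lines.
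\end{abstract}

\bigskip
\noindent\textbf{JEL Classification:} C78, D47

\bigskip
\noindent\textbf{Keywords:} Reserve system, non-domination frontier, minimal cycle, weighted matching

\section{Introduction}

A city that assigns children to day care centers would like to place many children, and it would like to place them near home. These aims can conflict. Making room for one more child may require moving several others out of their neighborhoods.

\citet{gjk}, henceforth GJK, model this conflict by marking some parent--center pairs as \emph{beneficiary} matches. Their main result, stated as their Theorems~1 and~2, describes the efficient combinations of total and beneficiary matches. Start at the combination with the most beneficiary matches, and repeatedly add one match through a \emph{minimal cycle}, a reassignment that gives up as few beneficiary matches as possible. Every matching along the way is efficient, every efficient combination is reached, and the successive losses never fall. The proof rests on a lemma that joins any two frontier points by disjoint cycles. That lemma requires a two-stage rematching construction and a five-part partition of the seats.

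This paper proves the same result from one inequality (Lemma~\ref{lem:subsidy}). Score a matching by its beneficiary matches plus a subsidy $\lambda$ for every match. If the subsidy is too small for any single cycle to raise the score of an efficient matching $\mu$, then no larger matching $\nu$ has a higher score either. To see why, take any parent placed by $\nu$ but not by $\mu$, and follow the displacements she sets off when she claims her seat. If the chain ends by evicting someone, it cannot improve $\mu$, because $\mu$ is efficient. If it ends at a vacant seat, it cannot improve $\mu$, because the subsidy is too small. Undoing the chain therefore does not hurt $\nu$, and it brings $\nu$ closer to $\mu$.

Each conclusion now comes from a choice of subsidy. Setting $\lambda$ equal to the minimal loss shows that minimal cycles stay on the frontier (Theorem~\ref{thm:step}) and that the frontier is concave. Taking $\lambda$ large shows that the process does not stop early (Theorem~\ref{thm:frontier}). Taking $\lambda=1$ gives GJK's bound on lost capacity (Proposition~\ref{prop:half}). Their algorithm amounts to trying one subsidy between each pair of consecutive integers (Theorem~\ref{thm:rha}).

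\paragraph{Related Literature.}
Reserve systems are studied by \citet{hafalir} and \citet{pathak}, among others. \citet{evren} treats match-specific beneficiaries and finds the endpoint of the frontier with the most matches. The model, the three theorems and the proposition below are due to GJK. Our contribution is the proof.

The shortest earlier route to their characterization that we know is to assemble it from the theory of weighted matchings. Let $g(k)$ be the largest weight of a matching of size $k$. The route has four steps.
\begin{enumerate}
\item Decompose the symmetric difference of two matchings, and count edges over its components to locate an augmenting path \citep{berge}.
\item Exchange such a path between optimal matchings of sizes $k$ and $k+1$, to show that a cheapest augmentation attains $g(k+1)$ \citep[Section~17.2]{schrijver}.
\item Exchange such a path between sizes $k$ and $k+2$, to show that $g$ is concave. See \citet[Section~2.3]{mss}, who work with size at most $k$, and the related argument of \citet[Proposition~4.2]{rosenmann}.
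\item Infer that $g$ decreases strictly after its last maximizer, so that optimality for a given size coincides there with non-domination.
\end{enumerate}
This is already much shorter than GJK's proof. Our argument removes the first step, since it does not need the chain to be augmenting. It removes the fourth step and the function $g$, since it compares a matching with all larger ones at once. It replaces the two middle steps by a single exchange. In return it needs an induction, and one line for the chain that ends in an eviction.

The ingredients are familiar. The exchange identity \eqref{eq:swap} is the one used in the second and third steps above. Induction on the distance between two solutions is the usual passage from local to global optimality in discrete convex analysis \citep{murota}. Putting a price on the number of matches is the Lagrangian device of parametric assignment \citep{gassner}, and GJK use it in their algorithm. Our inequality also follows from the characterization once that is known. The simplification comes from proving the inequality first.

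Section~2 sets out the model. Section~3 proves the characterization and its two applications, and Section~4 concludes. The appendix proves the two lemmas.

\section{Model}

There are finitely many parents $\mathcal P$ and centers $\mathcal C$. Center $c$ has a quota $q_c$, a set $E_c\subseteq\mathcal P$ of eligible parents, and a set $B_c\subseteq E_c$ of beneficiaries. A \textbf{matching} $\mu$ is a set of pairs $(p,c)$ with $p\in E_c$, in which each parent appears at most once and each center $c$ at most $q_c$ times. Its numbers of \textbf{total matches} and \textbf{beneficiary matches} are
\[
e(\mu)=|\mu|,\qquad b(\mu)=|\{(p,c)\in\mu: p\in B_c\}|.
\]
Given a \textbf{subsidy} $\lambda\in\mathbb R$, its \textbf{score} is
\[
w_\lambda(\mu)=b(\mu)+\lambda\, e(\mu).
\]

As in GJK, we split each center $c$ into $q_c$ \textbf{seats} of unit quota, each with the sets $E_c$ and $B_c$. Every matching to seats induces a matching to centers with the same two counts, and every matching to centers arises in this way. From now on we work with seats.

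\subsection{The Frontier}

\begin{definition}[Domination and Frontier]
A matching $\nu$ \textbf{dominates} $\mu$ if $e(\nu)\ge e(\mu)$ and $b(\nu)\ge b(\mu)$, and equality does not hold in both. The \textbf{non-domination frontier} $F$ is the set of pairs $(e(\mu),b(\mu))$ attained by undominated matchings $\mu$.
\end{definition}

Let $\mu_{BE}$ be any matching that maximizes $b$ and, subject to that, maximizes $e$. Let $\mu_{EB}$ be any matching that maximizes the two counts in the opposite order. Both are undominated, since a dominating matching would be better in either lexicographic order. The frontier is \textbf{exhaustive} if every integer from $e(\mu_{BE})$ to $e(\mu_{EB})$ is the first coordinate of one of its points.

\begin{example}[GJK, Example~1]\label{ex:two}
Take two parents and two seats, with $E_{c_1}=\{p_1\}$, $E_{c_2}=\{p_1,p_2\}$, $B_{c_1}=\emptyset$ and $B_{c_2}=\{p_1\}$. Then $\mu_{BE}=\{(p_1,c_2)\}$ and $\mu_{EB}=\{(p_1,c_1),(p_2,c_2)\}$, and $F=\{(1,1),(2,0)\}$.
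\end{example}

\section{Characterization and Computation of the Frontier}

\subsection{Cycle Characterization}

We first recall GJK's cycles. The directed graph $G_\mu$ has the parents and seats as vertices. It has an arc $p\to c$ when $p\in E_c$ and $(p,c)\notin\mu$. It has an arc $c\to p$ when $(p,c)\in\mu$, and also when $p$ and $c$ are both unmatched. A directed cycle
\[
\cyc=(p_1,c_1,\dots,p_m,c_m,p_1)
\]
is \textbf{improving} (``unit eligibility improving'' in GJK) if $p_1$ is its only unmatched parent and $c_m$ its only unmatched seat. \textbf{Applying} it moves each $p_i$ to $c_i$ and leaves the other parents in place. The result is a matching $\cyc(\mu)$ with one more match than $\mu$.

Thus an improving cycle is a path $Q$ of eligible pairs from an unmatched parent to a vacant seat, alternately outside and inside $\mu$, closed by the arc $c_m\to p_1$. In these terms $\cyc(\mu)=\mu\sd Q$, where $\sd$ denotes symmetric difference.

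\begin{definition}[Minimal Cycle]
Let $\mu$ be undominated. The \textbf{loss} of an improving cycle $\cyc$ in $G_\mu$ is $\Delta_\cyc=b(\mu)-b(\cyc(\mu))$. The cycle is \textbf{minimal} if no improving cycle in $G_\mu$ has a smaller loss.
\end{definition}

Every loss is a positive integer, since otherwise $\cyc(\mu)$ would dominate $\mu$. Applying a cycle changes the score by the subsidy minus the loss:
\begin{equation}\label{eq:step}
w_\lambda(\cyc(\mu))-w_\lambda(\mu)=\lambda-\Delta_\cyc .
\end{equation}
In Example~\ref{ex:two}, the cycle $(p_2,c_2,p_1,c_1,p_2)$ takes $\mu_{BE}$ to $\mu_{EB}$ with loss $1$.

\begin{theorem}[GJK, Theorem~1]\label{thm:step}
If $\mu$ is undominated and $\cyc$ is a minimal cycle in $G_\mu$, then $\cyc(\mu)$ is undominated.
\end{theorem}

The proof uses the following inequality, which we establish in Appendix~\ref{app:subsidy}.

\begin{lemma}\label{lem:subsidy}
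Let $\mu$ be undominated, and let $\lambda\le\Delta_\cyc$ for every improving cycle $\cyc$ in $G_\mu$. (If there is no such cycle, $\lambda$ is arbitrary.) Then
\[
w_\lambda(\nu)\le w_\lambda(\mu)\qquad\text{for every matching $\nu$ with } e(\nu)\ge e(\mu).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Take $\lambda=\Delta_\cyc>0$. A matching $\nu$ dominating $\cyc(\mu)$ would have $e(\nu)>e(\mu)$ and, by \eqref{eq:step}, $w_\lambda(\nu)>w_\lambda(\cyc(\mu))=w_\lambda(\mu)$. Lemma~\ref{lem:subsidy} rules this out.
\end{proof}

We can now iterate. Put $\mu_0=\mu_{BE}$. As long as $G_{\mu_{i-1}}$ has an improving cycle, apply any minimal one, and call the result $\mu_i$ and the loss $\Delta_i$. Each $\mu_i$ is undominated by Theorem~\ref{thm:step}. Since $e(\mu_i)=e(\mu_0)+i$, the process stops at some $\mu_K$.

\begin{theorem}[GJK, Theorem~2]\label{thm:frontier}
However the minimal cycles are chosen,
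\[
F=\{(e(\mu_i),b(\mu_i)): 0\le i\le K\},
\]
and $F$ is exhaustive. Moreover $\Delta_1\le\dots\le\Delta_K$, so $F$ is concave.
\end{theorem}

\begin{proof}
There is no improving cycle at $\mu_K$, so Lemma~\ref{lem:subsidy} applies there for every $\lambda$. A matching with more matches would outscore $\mu_K$ for large $\lambda$. Hence there is none, and $e(\mu_K)=e(\mu_{EB})$. This proves exhaustivity.

Let $\nu$ be undominated. Then $e(\nu)\ge e(\mu_0)$, or else $\mu_0$ would dominate it. So $e(\nu)=e(\mu_i)$ for some $i$, and $b(\nu)=b(\mu_i)$ because neither matching dominates the other. Thus the sequence reaches every point of $F$.

Finally, for $1\le i<K$, apply Lemma~\ref{lem:subsidy} at $\mu_{i-1}$ with $\lambda=\Delta_i$. By \eqref{eq:step},
\[
0\ge w_\lambda(\mu_{i+1})-w_\lambda(\mu_{i-1})=\Delta_i-\Delta_{i+1}.\qedhere
\]
\end{proof}

GJK use their disjoint-cycle lemma once more, to bound the capacity lost by favoring beneficiaries. Lemma~\ref{lem:subsidy} replaces it there too.

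\begin{proposition}[GJK, Proposition~1]\label{prop:half}
In every instance,
\[
e(\mu_{EB})-e(\mu_{BE})\le \tfrac12\, e(\mu_{EB}),
\]
with equality in Example~\ref{ex:two}.
\end{proposition}

\begin{proof}
Every loss is at least $1$, so Lemma~\ref{lem:subsidy} applies at $\mu_{BE}$ with $\lambda=1$. Since $0\le b\le e$,
\[
e(\mu_{EB})\le w_1(\mu_{EB})\le w_1(\mu_{BE})\le 2\,e(\mu_{BE}).\qedhere
\]
\end{proof}

\subsection{Repeated Hungarian Algorithm}

Let $n=\max(|\mathcal P|,\sum_c q_c)\ge1$. GJK's Repeated Hungarian Algorithm runs rounds $k=1,\dots,n$. Round $k$ gives weight $1+\frac1k+\frac1{n^2}$ to beneficiary pairs and weight $1$ to the other eligible pairs. It finds a matching of maximum weight and records its counts $(e,b)$. The algorithm then joins successive distinct records by line segments. It outputs the records, together with the points of these segments at which $e$ is an integer.

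The next lemma, proved in Appendix~\ref{app:round}, identifies each record.

\begin{lemma}\label{lem:round}
Round $k$ records the counts of $\mu_{i(k)}$, where $i(k)$ is the number of indices $i$ with $\Delta_i<k$.
\end{lemma}

\begin{theorem}[GJK, Theorem~3]\label{thm:rha}
The Repeated Hungarian Algorithm outputs $F$ in $O(n^4)$ time.
\end{theorem}

\begin{proof}
We have $1\le\Delta_i\le b(\mu_{i-1})<e(\mu_i)\le n$, so $i(1)=0$ and $i(n)=K$. Every step between $\mu_{i(k)}$ and $\mu_{i(k+1)}$ has loss exactly $k$. Interpolation therefore recovers exactly the counts of the intermediate matchings, and the output is $F$ by Theorem~\ref{thm:frontier}.

In a bipartite graph with at most $n$ vertices on each side, a maximum-weight matching can be found in $O(n^3)$ time \citep{kuhn,tomizawa,edmondskarp}. There are $n$ rounds, and interpolation takes $O(n)$ time.
\end{proof}

\begin{remark}
The running time of a round is the only outside result used in this paper. It plays no part in Theorems~\ref{thm:step} and~\ref{thm:frontier}.
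\end{remark}

\section{Conclusion}

The loss of a minimal cycle acts as a price for an additional match. At that price the cycle breaks even and no larger matching does better. This is why minimal cycles remain on the frontier and why their losses never fall.

The proofs of Lemma~\ref{lem:subsidy} and Theorems~\ref{thm:step} and~\ref{thm:frontier} use only that $b$ is a sum over matched pairs. They apply unchanged when the designer gives each pair an arbitrary real value, such as a value that declines with the distance from home.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:subsidy}}\label{app:subsidy}

\begin{proof}
Fix $\mu$ and $\lambda$, write $w=w_\lambda$, and induct on $|\nu\setminus\mu|$. If $e(\nu)=e(\mu)$, the claim holds because $\mu$ is undominated. This includes the base case.

Otherwise some parent $p$ is matched under $\nu$ but not under $\mu$. In the undirected graph with edge set $\mu\cup\nu$, each vertex meets at most one edge of each matching. So the component of $p$ is a path $Q$ that starts at $p$ with an edge of $\nu$ and alternates between $\nu\setminus\mu$ and $\mu\setminus\nu$. Exchanging the two matchings on this component gives matchings $\mu'=\mu\sd Q$ and $\nu'=\nu\sd Q$ with
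\begin{equation}\label{eq:swap}
w(\mu)+w(\nu)=w(\mu')+w(\nu').
\end{equation}
It suffices to show that each term on the right is at most $w(\mu)$.

If $Q$ ends at a parent, then $e(\mu')=e(\mu)$, so $w(\mu')\le w(\mu)$ because $\mu$ is undominated. If $Q$ ends at a seat, its last edge lies in $\nu$, so that seat is vacant under $\mu$. Then $\mu'=\cyc(\mu)$ for an improving cycle $\cyc$, and $w(\mu')\le w(\mu)$ by \eqref{eq:step}.

In both cases $e(\nu')\ge e(\nu)-1\ge e(\mu)$ and $|\nu'\setminus\mu|<|\nu\setminus\mu|$. Hence $w(\nu')\le w(\mu)$ by induction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\begin{proof}
Round $k$ maximizes $e+(\frac1k+\frac1{n^2})\,b$. This is a positive multiple of $w_\lambda$ for
\[
\lambda=\Bigl(\frac1k+\frac1{n^2}\Bigr)^{-1}=k-\frac{k^2}{n^2+k}\in(k-1,k).
\]
Since $\lambda>0$, every maximizer is undominated, so it has the counts of some $\mu_i$ by Theorem~\ref{thm:frontier}. By \eqref{eq:step}, step $i$ changes the score by $\lambda-\Delta_i$. This is positive if the integer $\Delta_i$ is less than $k$, and negative otherwise. The losses never fall, so $w_\lambda(\mu_i)$ has its unique maximum at $i=i(k)$.
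\end{proof}

\end{document}
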